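\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{locality}{Locality lemma}
\newtheorem*{transport}{Transport lemma}
\newtheorem*{coupling}{Coupling lemma}
\newtheorem*{extremality}{Extremality lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\cell}{\mathcal C}
\newcommand{\law}{\operatorname{dist}}
\newcommand{\Mult}{\operatorname{Mult}}

\title{The Bernoulli property of the hard rod gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
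We determine which equilibrium flows of infinitely many hard rods on the line are Bernoulli. For any density and any velocity distribution with a finite mean, the flow is Bernoulli if and only if the \emph{effective velocity} has no atom at zero. This includes Maxwellian velocities, which the gap hypothesis of Aizenman, Goldstein and Lebowitz excludes. If there is such an atom and the gas is not at rest, the flow is K but not loosely Bernoulli.
\end{abstract}

\section*{Introduction}

The equilibrium dynamics of infinitely many hard rods on the line was shown to be a K-flow by Sinai \cite{Si}. In 1975, Aizenman, Goldstein and Lebowitz \cite{AGL} proved that it is Bernoulli if the effective velocities are bounded away from zero. That hypothesis fails in every state of thermal equilibrium, where, as far as we know, the Bernoulli property has remained open.

In this paper the hypothesis is replaced by a necessary and sufficient condition.

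\subsection*{The hard rod flow}

A \emph{rod} $(y,v)$ is an interval $[y,y+1]$ with a velocity $v$. Let $X$ be the space of configurations of rods with disjoint interiors. Fix $\lambda>0$ and a probability $\nu$ on $\R$ with $\int|v|\,d\nu<\infty$. The \emph{equilibrium state} is the translation invariant probability $m$ on $X$ under which the gaps between rods are exponential with rate $\lambda$, the velocities have distribution $\nu$, and all of these are independent. Its \emph{density} is
\[
\rho:=\frac{\lambda}{1+\lambda}.
\]
The state is \emph{thermal} if $\nu$ is Maxwellian, that is, a nondegenerate Gaussian.

Rods move freely, and exchange velocities when they collide. This defines the probability preserving \emph{hard rod flow} $(X,m,(T^t)_{t\in\R})$, whose construction is recalled in Section~\ref{sec2}. It commutes with the space translations $\sigma^y$. These are mixing, the rods forming a marked renewal process with absolutely continuous spacings.

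\subsection*{Effective velocity}

A \emph{pulse} is obtained by following a velocity from rod to rod. It jumps by $\pm1$ at each collision, and a pulse of velocity $v$ travels in the long run at the \emph{effective velocity}
\[
v^{\rm eff}(v):=\frac{v-v_*}{1-\rho},\qquad\text{where } v_*:=\rho\int v\,d\nu(v).
\]
The hypothesis of \cite{AGL} is that $\nu$ vanishes on a neighborhood of $v_*$. Our condition is
\[
\nu(\{v_*\})=0. \tag{$\bigstar$}
\]

\subsection*{Bernoulli and loosely Bernoulli transformations}

For two words of length $n$ in a finite alphabet, $\bar d$ is the proportion of places where they differ, and $\bar f:=1-j/n$, where $j$ is the greatest length of a common subsequence. The same symbols denote the associated transport distances between distributions. For a random word $W$ and a random element $G$, set
\[
\beta(W|G):=\E\,\bar d\bigl(\law(W|G),\law W\bigr),
\]
and define $\beta_f(W|G)$ in the same way with $\bar f$.

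Given an ergodic automorphism $T$ and a finite partition $P$, let $P_t(\xi)$ be the atom containing $T^t\xi$ and let $P_I:=(P_t)_{t\in I\cap\Z}$. We use the following standard facts.

\begin{itemize}
\item $P$ is \emph{very weak Bernoulli} if $\inf_n\beta(P_{[0,n)}|P_{(-\infty,0)})=0$. If this holds along an increasing, generating sequence of finite partitions, then $T$ is Bernoulli. If $T$ is Bernoulli, it holds for every finite $P$ \cite{O,OW}.
\item $T$ is \emph{loosely Bernoulli} if $\inf_n\beta_f(P_{[0,n)}|P_{(-\infty,0)})=0$ for every finite $P$. This property holds for Bernoulli shifts and is invariant under Kakutani equivalence \cite{Fe,ORW}.
\item The past and future tail $\sigma$-algebras of $(P_t)$ coincide mod $0$. If they are trivial along an increasing, generating sequence of finite partitions, then $T$ is a K-automorphism \cite{RS}. Ergodicity need not be assumed here.
\item A flow is \emph{Bernoulli} if each $T^t$ $(t\ne0)$ is. Any two Bernoulli flows of infinite entropy are isomorphic \cite{O}.
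\end{itemize}

\subsection*{Slow pulses as a scenery}

After the rods are contracted to points, the pulses move on straight lines, and an observer standing at the origin moves diffusively about a line of velocity $v_*$. Pulses with $v$ near $v_*$ therefore return to the observer after long times, and each return displaces everything else in view.

Under ($\bigstar$), we cancel these displacements by adjusting the numbers of fast pulses. The coupling looks ahead in time. It proceeds from long time intervals to short ones by splitting counts, as in the construction of Koml\'os, Major and Tusn\'ady \cite{KMT}, with the subdivision following the observer.

When ($\bigstar$) fails, the pulses of velocity $v_*$ form a random scenery, as in Kalikow's $[T,T^{-1}]$ transformation \cite{Ka} and its generalizations \cite{Ru,dHS}. Those theorems do not apply, because here the walk depends on the scenery. We keep Kalikow's plan of showing that independent sceneries cannot produce close names. The passage from close names to agreeing sceneries, by controlling the visits to each site, is used by Aaronson \cite{Aa}. Cantor-like sets of times on which the walk is injective are used by Austin \cite{Au}. We take a random translate of one fixed such set, which makes independence of the walk and the scenery unnecessary.

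\subsection*{Organization of the paper}

Section~\ref{sec1} contains the statements. Section~\ref{sec2} represents the flow by Poisson lines and proves the K-property. The Bernoulli case is treated in Section~\ref{sec3} and the non-Bernoulli case in Section~\ref{sec4}.

\section{Results}\label{sec1}

Throughout, $0<\rho<1$, $\int|v|\,d\nu<\infty$ and $\nu\ne\delta_0$. The last assumption only excludes the gas at rest, and is equivalent to $\nu(\{v_*\})<1$.

\begin{proposition}[K-property]\label{p1}
Each $T^t$ $(t\neq0)$ is a K-automorphism of infinite entropy.
\end{proposition}

The K-property goes back to \cite{Si,AGL}. We include a short proof which allows an atom at $v_*$.

\begin{theorem}[Bernoulli theorem]\label{t2}
If $\nu(\{v_*\})=0$, then the hard rod flow is Bernoulli.
\end{theorem}

\begin{theorem}[Non-Bernoulli theorem]\label{t3}
If $\nu(\{v_*\})>0$, then no $T^t$ $(t\ne0)$ is loosely Bernoulli. In particular, the hard rod flow is not Bernoulli.
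\end{theorem}

For example, hard rods with velocities uniform on $\{-1,0,1\}$ give a non-Bernoulli K-flow at every density.

\begin{corollary}[Thermal equilibrium]\label{c4}
The hard rod flows with Maxwellian velocities, at all densities and temperatures, are Bernoulli and are isomorphic to one another.
\end{corollary}

This follows from Proposition~\ref{p1}, Theorem~\ref{t2} and the isomorphism theorem for Bernoulli flows.

\subsection*{Moving frames}

Subtracting $w$ from all velocities conjugates the flow $(\sigma^{-wt}T^t)_t$ to a hard rod flow, and subtracts $w$ from all effective velocities. This gives the following.

\begin{corollary}[Bernoulli directions]\label{c5}
Suppose that $\nu$ is not a point mass. For each $w\in\R$, the flow $(\sigma^{-wt}T^t)_t$ is K. It is Bernoulli if and only if $\nu([v^{\rm eff}=w])=0$.
\end{corollary}

\section{Rods and lines}\label{sec2}

Multiplying all velocities by $t\ne0$ turns $T^t$ into the time-one map of another hard rod flow, and does not change $\nu(\{v_*\})$. So it suffices to consider $T:=T^1$.

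Let $\nu_*$ be the distribution of $u:=v-v_*$. Its mean is $v_*/\lambda$, and $\nu_*\neq\delta_0$. Reflecting space if necessary, we fix $u_0>0$ with $\nu_*([u_0,\infty))>0$. The constants $C,C_1,C_2$ depend only on $\lambda,\nu,u_0$, and $C$ may change from line to line.

\subsection*{The line process}

The reduction of hard rods to free particles is classical. We use it in the form given in \cite{FFGS,FO}.

A \emph{line} $\ell=(q,u)$ is the function $\ell(t)=q+ut$. It is \emph{fast} if $u\ge u_0$. Under $\PP$, let $\om$ be a Poisson process of lines with intensity $\mu:=\lambda\,dq\,d\nu_*(u)$. Almost surely, each bounded subset of the $(t,x)$-plane meets finitely many lines. The distribution of $\om$ is invariant under the shifts
\[
\theta_{(t,x)}(q,u):=(q+ut-x,u).
\]
Define
\[
N_\om(t,x):=\sum_{\ell\in\om}\bigl(1_{[\ell(t)<x]}-1_{[\ell(0)<0]}\bigr),\qquad
Y_\om(t,x):=x+v_*t+N_\om(t,x).
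\]
Then, for $x\le x'$ and $z,z'\in\R^2$,
\begin{gather}
Y_\om(t,x')-Y_\om(t,x)=x'-x+\#\{\ell\in\om: x\le\ell(t)<x'\},\label{mono}\\
Y_\om(z+z')=Y_\om(z)+Y_{\theta_z\om}(z'),\qquad \E\,Y_\om(t,x)=(1+\lambda)x.\label{coc}
\end{gather}
The variable $N_\om(t,x)$ is a difference of two independent Poisson variables whose means add up to $\lambda\int|x-ut|\,d\nu_*(u)$. If $Z$ is any difference of independent Poisson variables, with means adding up to at most $V$, Bernstein's inequality gives
\begin{equation}\label{bern}
\PP(|Z-\E Z|\ge a)\le2\exp\Bigl(-\frac{a^2}{2(V+a)}\Bigr).
\end{equation}

For $c\in\R$, consider the rod configurations
\[
\xi_t(\om,c):=\bigl\{\bigl(c+Y_\om(t,\ell(t)),\,u+v_*\bigr):\ \ell=(q,u)\in\om\bigr\},\qquad \xi(\om,c):=\xi_0(\om,c).
\]
By \eqref{mono}, the gaps between rods equal the distances between consecutive lines. Between crossings of lines the rods move freely. At a crossing, two touching rods exchange places, which amounts to exchanging velocities. Thus
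\[
T^t\xi(\om,c)=\xi_t(\om,c)=\xi\bigl(\theta_{(t,x)}\om,\ c+Y_\om(t,x)\bigr)\qquad\forall\,t,x\in\R. \tag{$\heartsuit$}
\]
Since the gaps are exponential, the distribution of $\xi(\om,c)$ under $\PP$ is $m$ conditioned on the event that no rod covers $c$. This event has measure $1-\rho$.

Call a finite partition $P$ of $X$ \emph{local} if, for some $K$, it depends only on the rods $(y,v)$ with $|y|\le K$. There is an increasing, generating sequence of local partitions. For such a $P$, write $P_t(\om,c)$ for the atom containing $\xi_t(\om,c)$.

\begin{locality}
Suppose that $c+Y_\om(t,x_1)<-K$ and $c+Y_\om(t,x_2)>K$. Suppose also that $\om$ and $\om'$ have the same lines through $\{t\}\times[x_1,x_2]$, and that $c+Y_\om=c'+Y_{\om'}$ on this segment. Then $P_t(\om,c)=P_t(\om',c')$.
\end{locality}

\begin{proof}
By \eqref{mono}, in both configurations every rod with $|y|\le K$ comes from a line through the segment. These lines give the same rods in both.
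\end{proof}

\begin{lemma}\label{l1}
Almost surely, for all $t\in\Z$ with $|t|$ large,
\[
Y_\om(t,-|t|^{3/5})<-|t|^{3/5}\quad\text{and}\quad Y_\om(t,|t|^{3/5})>|t|^{3/5}.
\]
\end{lemma}

\begin{proof}
By \eqref{coc} and \eqref{bern}, each inequality fails with probability at most $2\exp(-|t|^{1/5}/C)$. Apply the Borel--Cantelli lemma.
\end{proof}

The next lemma controls what is seen at a random place near the observer.

\begin{transport}
Let $\om$ have distribution $\PP$, and let $\eta$ be a second line process such that the distribution of $(\om,\eta)$ is invariant under all $\theta_z$. For any measurable set $B$, any $t,c\in\R$ and any $a>0$,
\[
\Pr\bigl(\exists\,x\in\Z:\ |c+Y_\om(t,x)|\le a,\ \theta_{(t,x)}(\om,\eta)\in B\bigr)\le(2a+1)\Pr\bigl((\om,\eta)\in B\bigr).
\]
\end{transport}

\begin{proof}
By \eqref{coc}, $Y_\om(z)=-Y_{\theta_z\om}(-z)$. By invariance, the left side is therefore at most
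\[
\sum_{x\in\Z}\Pr\bigl(|c-Y_\om(-t,-x)|\le a,\ (\om,\eta)\in B\bigr).
\]
By \eqref{mono}, at most $2a+1$ integers $x$ satisfy $|c-Y_\om(-t,-x)|\le a$.
\end{proof}

\subsection*{The observer's walk}

Almost every $\xi\in X$ has a unique \emph{normal form} $\xi=\xi(\om,c)$, in which $c$ is the least nonnegative integer not covered by a rod. Let $J(\om):=\#\{\ell\in\om:-1\le\ell(0)<0\}$. For integer $c$, the last uncovered integer before $c$ in $\xi(\om,c)$ is $c+Y_\om(0,-1)=c-1-J(\om)$. So $(\om,c)$ is a normal form exactly when $0\le c\le J(\om)$, and for $F\ge0$,
\begin{equation}\label{kac}
\int_XF\,dm=(1-\rho)\,\E\sum_{c=0}^{J(\om)}F(\xi(\om,c)).
\end{equation}
In particular, under $m$ the line process of the normal form has distribution $(1-\rho)(J+1)\,d\PP$.

Let $\Lambda:=\{(t,x):t\in\Z,\ x+v_*t\in\Z\}$. This is a lattice on which $Y_\om$ is integer valued. For $\xi$ with normal form $(\om,c)$ and for $t\in\Z$, define
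\[
S_t(\xi):=\min\{x:(t,x)\in\Lambda,\ c+Y_\om(t,x)\ge0\}.
\]
By ($\heartsuit$), the normal form of $T^t\xi$ is $(\theta_{(t,S_t)}\om,\,c+Y_\om(t,S_t))$. Hence
\[
S_{t+s}=S_t+S_s\circ T^t .
\]

\begin{remark}
The maps $(\om,c)\mapsto(\theta_z\om,c+Y_\om(z))$, $z\in\Lambda$, commute and preserve the product of $\PP$ with counting measure on $\Z$. The normal forms are a fundamental domain for the subgroup $\{0\}\times\Z$. Thus \eqref{kac} also shows that $T$ preserves $m$.
\end{remark}

\begin{lemma}\label{l2}
\textup{(a)} $S_1\in L^1(m)$.

\textup{(b)} $m$-a.s., $|S_t|\le t^{3/5}+1$ for all large $t$.

\textup{(c)} If $\nu$ is not a point mass, then $m([S_t=x])\le Ct^{-1/2}$ for all $t\ge1$ and all $x$.
\end{lemma}

\begin{proof}
By \eqref{mono}, $|S_1+v_*|\le|c+Y_\om(1,-v_*)|$, so (a) follows from \eqref{kac}. Statement (b) follows from Lemma~\ref{l1} and \eqref{kac}.

For (c), let $J':=\#\{\ell\in\om:x-1\le\ell(t)<x\}$. If $S_t=x$, then $c+Y_\om(t,x)\in\{0,\dots,J'\}$. Condition on the lines counted by $J$ or $J'$; they lie in a set of $\mu$-measure at most $2\lambda$. Then $Y_\om(t,x)$ is a constant plus a difference of independent Poisson variables whose means add up to at least
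\[
\lambda t\inf_{a\in\R}\int|a-u|\,d\nu_*(u)-2\lambda .
\]
The infimum is positive, so the conditional distribution has no atom larger than $Ct^{-1/2}$. By \eqref{kac}, $m([S_t=x])\le Ct^{-1/2}\,\E[(J+1)(J'+1)]$. Both $J$ and $J'$ are Poisson with mean $\lambda$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1} \textup{(K-property)}]
Let $P$ be local, and let $F$ be bounded and measurable for the tail of $(P_t)$. It has versions $F^+$ and $F^-$, where $F^\pm$ takes the same value on any two $P$-names which agree near $\pm\infty$.

Let $\ell$ be independent of $\om$, with distribution $\mu$ conditioned on $[-1<q<0,\ u\ge u_0]$. The distribution of $\om\cup\{\ell\}$ is absolutely continuous with respect to $\PP$. For large $|t|$, the line $\ell$ misses the segment $\{t\}\times[-|t|^{3/5},|t|^{3/5}]$. Its contribution to $N$ there is $0$ if $t<0$ and $-1$ if $t>0$. By Lemma~\ref{l1} and the locality lemma, for each $c\in\Z$, a.s.,
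\[
F(\xi(\om,c))=F^-(\xi(\om\cup\{\ell\},c))=F^+(\xi(\om\cup\{\ell\},c))=F(\xi(\om,c-1)).
\]
Almost every configuration leaves some integer uncovered, so $F=F\circ\sigma^{-1}$ a.e. Hence $F$ is constant, and $T$ is K.

For the entropy, fix an integer $p>\lambda$. Let $\chi(t,x):=\lfloor p(\ell(t)-x)\rfloor$, where $\ell$ is the leftmost fast line of $\om$ through the \emph{window} $\{t\}\times[x,x+1)$, and let $\chi(t,x):=*$ if there is none. Under $\PP$, each value other than $*$ has probability at most $\lambda/p$. Using the normal form, partition $X$ according to $(S_1,\chi(0,0))$. This partition $Q$ has finite entropy by Lemma~\ref{l2}(a), and $Q_{[0,n)}$ determines $S_t$ and $\chi(t,S_t)$ for $0\le t<n$.

By Lemma~\ref{l2}(b), there is an integer $g\ge1$ for which
\[
B:=[\chi(0,0)\ne*,\ \ S_t+1\le u_0t\ \ \forall\,t\ge g]
\]
has positive measure. Neither $B$ nor $\gamma:=m(B)/(2g)$ depends on $p$. By the ergodic theorem, with probability tending to $1$ the orbit of $\xi$ visits $B$ at $\gamma n$ or more times in $[0,n)$ which are at least $g$ apart. No fast line can cross two of the windows at the corresponding points $(t,S_t)$. So, under $m$ conditioned on $0$ being uncovered, the $Q_{[0,n)}$-atom of such a $\xi$ has probability at most $(\lambda/p)^{\gamma n}$. By the Shannon--McMillan theorem, $e^{n(h(T,Q)+1)}$ atoms carry all but $o(1)$ of $m$, and hence of this conditioned measure. Thus $h(T)+1\ge\gamma\log(p/\lambda)$ for every $p$.
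\end{proof}

\section{The Bernoulli case}\label{sec3}

In this section we assume ($\bigstar$), so that $\nu_*(\{0\})=0$. We fix a local partition $P$ and show that it is very weak Bernoulli. Total variation distance is denoted by $\|\cdot\|$.

\begin{lemma}\label{l3}
\textup{(a)} If $W$ and $G'$ are conditionally independent given $G$, then $\beta(W|G')\le\beta(W|G)$.

\textup{(b)} $|\beta(W|G)-\beta(W'|G)|\le2\,\E\,\bar d(W,W')$.

\textup{(c)} If $W'$ is independent of $G$ and distributed as $W$, then $\beta(W|G)\le\E\,\bar d(W,W')$.

\textup{(d)} $|\beta(W|G)-\beta(W'|G')|\le3\,\|\law(G,W)-\law(G',W')\|$.
\end{lemma}

\begin{proof}
Statement (a) is convexity of the transport distance, and (b) and (c) follow from its definition and the triangle inequality. By Kantorovich duality,
\[
\beta(W|G)=\sup_F\bigl(\E F(G,W)-\E F(G,\widetilde W)\bigr),
\]
where $\widetilde W$ is a copy of $W$ independent of $G$, and $F$ ranges over the $[0,1]$-valued measurable functions which are $1$-Lipschitz in the second variable. This gives (d).
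\end{proof}

\begin{lemma}\label{l4}
Let $p=(p_i)$ be a probability vector with positive entries and $w$ an integer vector. Suppose that $M$ and $M':=M+\sum_iw_i$ are positive integers. If $U$ has the multinomial distribution $\Mult(M,p)$, then
\[
\|\law(U+w)-\Mult(M',p)\|\le\frac{\sum_i|w_i|}{\sqrt{\min(M,M')\min_ip_i}}.
\]
\end{lemma}

\begin{proof}
If $w$ is the $i$th unit vector, the density of $\law(U+w)$ with respect to $\Mult(M+1,p)$ at the point $(j_1,j_2,\dots)$ is $j_i/((M+1)p_i)$. It has variance at most $1/((M+1)p_i)$, which proves this case. Iteration gives the case $w\ge0$. In general, write $w=w^+-w^-$ and let $U'$ have distribution $\Mult(M',p)$. Compare both $U+w^+$ and $U'+w^-$ with $\Mult(M+\sum_iw_i^+,p)$.
\end{proof}

\subsection*{Slow lines}

Set $s_k:=(k!)^2$. We consider names of length $n=s_{k_1}$, where $k_1\to\infty$. Call a line \emph{slow} if
\[
|u|\le\delta:=n^{-1/3}.
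\]
Once $\delta<u_0$, we can write $\om=\om^s\cup\om^i\cup\om^f$, the union of its slow, intermediate and fast lines.

\begin{coupling}
Fix an integer $R\ge1$. For large $k_1$ there are random pairs $(\om,c)$ and $(\om',c')$ on one probability space such that:
\begin{itemize}
\item each has distribution $\PP\times{\rm Unif}\{1,\dots,R\}$;
\item $(\om',c')$ is independent of $(\om^s,c)$;
\item $\E\,\bar d\bigl(P_{[0,n)}(\om,c),P_{[0,n)}(\om',c')\bigr)\to0$ as $k_1\to\infty$.
\end{itemize}
\end{coupling}

\begin{proof}[Proof of Theorem \ref{t2}, given the coupling lemma]
Let $(\om,c)$ have distribution $\PP\times{\rm Unif}\{1,\dots,R\}$, and let $m_R$ be the distribution of $\xi(\om,c)$. Then $dm_R/dm$ is the proportion of uncovered integers in $[1,R]$, divided by $1-\rho$. The ergodic theorem for $\sigma^1$ gives $\|m_R-m\|\to0$ as $R\to\infty$.

Fix $R$. Put $g:=\lceil n^{5/6}\rceil$ and
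\[
W:=P_{[0,n)}(\om,c),\qquad G:=P_{(-\infty,-g)}(\om,c).
\]
Divide the lines of $\om$ which are not slow into $\om^+$ and $\om^-$, according to the sign of the time at which they cross $x=0$. The lines of $\om^+$ miss the cone $\{t\le0,\ |x|\le\delta|t|\}$, so they do not contribute to $N_\om$ there. The same holds for $\om^-$ and the cone $\{t\ge0,\ |x|\le\delta t\}$. Let
\[
W^+:=P_{[0,n)}(\om^s\cup\om^+,c),\qquad G^-:=P_{(-\infty,-g)}(\om^s\cup\om^-,c).
\]
For $|t|\ge g$ we have $|t|^{3/5}\le\delta|t|$. By Lemma~\ref{l1} and the locality lemma, with probability tending to $1$ we have $G=G^-$, and $W$ agrees with $W^+$ at all times $t\ge g$. Moreover $W^+$ and $G^-$ are conditionally independent given $(\om^s,c)$. By Lemma~\ref{l3},
\[
\beta(W|G)\le\beta(W^+|G^-)+o(1)\le\beta(W^+|\,\om^s,c)+o(1)\le\beta(W|\,\om^s,c)+o(1).
\]
The right side tends to $0$ by Lemma~\ref{l3}(c) and the coupling lemma.

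Now return to the measure $m$. By stationarity and Lemma~\ref{l3}(d),
\[
\beta\bigl(P_{[0,n+g)}|P_{(-\infty,0)}\bigr)\le\frac gn+\beta\bigl(P_{[0,n)}|P_{(-\infty,-g)}\bigr)\le3\|m_R-m\|+o(1).
\]
Since $R$ is arbitrary, $P$ is very weak Bernoulli.
\end{proof}

\subsection*{Cells}

For $z=(t,x)$ and $z'=(t',x')$, write $z\prec z'$ if $t<t'$ and $|x'-x|\le u_0(t'-t)/2$. In this case, a fast line with $\ell(t')<x'$ also has $\ell(t)<x$. Define the \emph{cell}
\[
\cell(z,z'):=\{\ell\text{ fast}:\ \ell(t)<x,\ \ell(t')\ge x'\},
\]
and let $\kappa:=\lambda\int_{[u_0,\infty)}u\,d\nu_*>0$. Then:
\begin{itemize}
\item if $z\prec z'\prec z''$, then $\cell(z,z'')$ is the disjoint union of $\cell(z,z')$ and $\cell(z',z'')$;
\item $N_{\om^f}(z')-N_{\om^f}(z)=-\#(\om\cap\cell(z,z'))$;
\item $\mu(\cell(z,z'))\ge\kappa(t'-t)/2$, and $\mu(\cell(z,z'))=\kappa(t'-t)$ when $x=x'$.
\end{itemize}

\begin{proof}[Proof of the coupling lemma]
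Fix a large $k_0$. How large depends only on $\lambda,\nu,u_0$ and $K$. Take $k_1>k_0$ so large that $\delta<u_0$ and $R\le n^{2/5}$. We construct a coupling for which the upper limit of the expected $\bar d$-distance, as $k_1\to\infty$, is small when $k_0$ is large. This suffices.

\medskip\noindent\emph{Step 1: The construction.}
Choose $\om^s,\om'^s,\om^i,c,c'$ independently, and call these the \emph{environment}. Both copies use the same intermediate lines $\om^i$. It remains to construct $\om^f$ and $\om'^f$. Put
\[
y(z):=c+Y_\om(z),\qquad\Delta(z):=c'+Y_{\om'}(z)-y(z),\qquad D(z):=N_{\om'^s}(z)-N_{\om^s}(z).
\]
If $\om$ and $\om'$ have $M$ and $M'$ lines in $\cell(z,z')$, then
\[
\Delta(z')-\Delta(z)=D(z')-D(z)-(M'-M). \tag{$\spadesuit$}
\]
We try to keep $\Delta=0$ near the observer, that is, where $y$ is small.

Outside the cell $\cell((0,0),(n,0))$, give both copies the same Poisson process of fast lines. Inside it, we first decide only on numbers of lines. At each stage we have a $\prec$-chain of points of $\Z^2$ from $(0,0)$ to $(n,0)$, and two \emph{counts} $M,M'$ for the cell of each link. The counts and the environment determine $y$ and $\Delta$ at the points of the chain.

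Some links are declared \emph{active of level $k$}. These have the form $(z,z+(s_k,0))$, with $z\in s_k\Z\times\Z$, and satisfy
\begin{equation}\label{act}
|y(z)|\le s_k^{2/3},\qquad\text{and, if }k<k_1,\quad\Delta(z)=\Delta(z+(s_k,0))=0.
\end{equation}
Initially there is one link. It is active of level $k_1$, and its counts $M=M'$ are Poisson with mean $\kappa n$.

For $k=k_1,\dots,k_0+1$ in turn, \emph{split} each active link of level $k$ as follows. Let $b:=-\lfloor y(z)/(1+\lambda)\rfloor$ and
\[
z_0:=z,\qquad z_j:=z+(js_{k-1},b)\quad(0<j<k^2),\qquad z_{k^2}:=z+(s_k,0).
\]
Since $|b|\le s_k^{2/3}+1\le u_0s_{k-1}/2$, these points form a $\prec$-chain. The cells $\cell(z_{j-1},z_j)$ partition the old cell, and their relative $\mu$-measures $p_j$ are at least $1/(2k^2)$. Let $d_j:=\Delta(z_j)$ for $j\in\{0,k^2\}$ and $d_j:=0$ otherwise. Put
\[
w_j:=D(z_j)-D(z_{j-1})-(d_j-d_{j-1})\qquad(1\le j\le k^2).
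\]
By ($\spadesuit$), $\sum_jw_j=M'-M$. Draw the new counts $(M_j)$ and $(M_j')$ with distributions $\Mult(M,p)$ and $\Mult(M',p)$, coupled so as to maximize the probability that
\[
M'_j=M_j+w_j\qquad\forall\,j.
\]
If this occurs, the splitting \emph{succeeds}, and ($\spadesuit$) gives $\Delta(z_j)=0$ for $0<j<k^2$. In that case, declare active of level $k-1$ those links $(z_j,z_{j+1})$, $1\le j\le k^2-2$, for which $|y(z_j)|\le s_{k-1}^{2/3}$.

Finally, \emph{fill} each cell of the last chain. Each copy receives its count of independent lines, distributed as $\mu$ conditioned on the cell. Where the two counts agree, both copies receive the same lines.

\medskip\noindent\emph{Step 2: The marginals.}
Condition on the environment and on everything drawn before a given splitting. The subcells are then determined. For either copy, dividing its count multinomially and filling the subcells gives the same distribution as filling the old cell. So a splitting does not change the conditional distribution of that copy after filling.

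By induction, given the environment, each of $\om^f$ and $\om'^f$ is a Poisson process with intensity $\mu$ restricted to the fast lines. This proves the first two assertions of the lemma. It also shows that $\om$, $\om'^s$ and $c$ are independent, so the transport lemma applies, given $c$, with $\eta=\om'^s$.

\medskip\noindent\emph{Step 3: Regular points.}
For $k_0\le k\le k_1$, call $z\in\Z^2$ \emph{$k$-regular} if, for all integers $0\le t\le s_k$ and $|x|\le3s_k^{2/3}$:
\begin{enumerate}
\item[(i)] $|y(z+(t,x))-y(z)-(1+\lambda)x|\le s_k^{3/5}$;
\item[(ii)] $|D(z+(t,x))-D(z)|\le s_k^{2/5}$;
\item[(iii)] $\om$ has at least $\kappa s_k/2$ lines in $\cell(z,z+(s_k,0))$.
\end{enumerate}
This is a property of $\theta_z(\om,\om'^s)$. For fixed $z$, apply \eqref{bern}. In (i) and (iii) we can take $V=Cs_k$. In (ii) the mean is zero, and since $\delta\le s_k^{-1/3}$ we can take
\[
V=2\lambda(3s_k^{2/3}+\delta s_k)\le8\lambda s_k^{2/3}.
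\]
So a fixed point fails to be $k$-regular with probability at most $Cs_k^2\exp(-s_k^{2/15}/C)$, uniformly in $k_1$.

Fix a time interval $I=[js_k,(j+1)s_k]\subset[0,n]$. At most one active link of level $k$ lies over $I$. By \eqref{act} and the transport lemma with $a=s_k^{2/3}$,
\begin{equation}\label{irr}
\Pr(\text{this link exists and its initial point is not $k$-regular})\le k^{-2}.
\end{equation}

\medskip\noindent\emph{Step 4: Most splittings succeed.}
Suppose that an active link of level $k>k_0$ starts at a $k$-regular point $z$. By (i), for $0<j<k^2$,
\[
|y(z_j)|\le|y(z)+(1+\lambda)b|+s_k^{3/5}\le1+\lambda+s_k^{3/5}\le s_{k-1}^{2/3}.
\]
So a successful splitting produces $k^2-2$ active links.

If $k<k_1$, then $d_0=d_{k^2}=0$. If $k=k_1$, then $d_0=c'-c$ and $d_{k^2}=c'-c+D(n,0)$, so $|d_0|+|d_{k^2}|\le3s_k^{2/5}$. In either case, (ii) and (iii) give
\begin{equation}\label{small}
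\sum_j|w_j|\le3k^2s_k^{2/5}\quad\text{and}\quad\min(M,M')\ge\kappa s_k/4.
\end{equation}
Regularity depends on the final configuration, but whether \eqref{small} holds is known before the splitting. When it holds, Lemma~\ref{l4} bounds the conditional probability of failure by
\[
Ck^3s_k^{-1/10}\le k^{-2}.
\]

Let $a_k$ be the expected proportion of $[0,n]$ lying under active links of level $k$. By the above and \eqref{irr}, $a_{k-1}\ge(a_k-2k^{-2})(1-2k^{-2})\ge a_k-4k^{-2}$. Since $a_{k_1}=1$,
\begin{equation}\label{most}
a_{k_0}\ge1-4/k_0.
\end{equation}

\medskip\noindent\emph{Step 5: The names agree.}
Write $s:=s_{k_0}$ and $r:=\lceil2s^{2/3}\rceil$. Call an active link $(z,z^+)$ of level $k_0$ \emph{clean} if $z$ is $k_0$-regular and no line of $\om^s\cup\om'^s$ meets the rectangle $z+[0,s]\times[-r,r]$. By \eqref{irr} and the transport lemma, the probability that a given time interval carries an active link of level $k_0$ which is not clean is at most
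\begin{equation}\label{clean}
k_0^{-2}+(2s^{2/3}+1)\cdot2\lambda(2r+\delta s)\,\nu_*([-\delta,\delta]).
\end{equation}
The second term tends to $0$ as $k_1\to\infty$. This is the only use of ($\bigstar$).

Consider a clean link, with $z=(t,x)$. The function $D$ is constant on the rectangle. By \eqref{act} and ($\spadesuit$) the two counts agree, so both copies have the same lines in $\cell(z,z^+)$.

Let $j$ be an integer with $2r/u_0\le j\le s-2r/u_0$, and let $\Sigma:=\{t+j\}\times[x-r,x+r]$. Each $z'\in\Sigma$ satisfies $z\prec z'\prec z^+$. So $\Delta(z')=0$ by ($\spadesuit$), and every fast line through $z'$ belongs to $\cell(z,z^+)$. Hence $\om$ and $\om'$ have the same lines through $\Sigma$. By (i) and \eqref{act},
\[
\pm y(t+j,x\pm r)\ge r-s^{2/3}-s^{3/5}>K.
\]
The locality lemma now gives $P_{t+j}(\om,c)=P_{t+j}(\om',c')$. Together with \eqref{most} and \eqref{clean}, this shows that
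\[
\varlimsup_{k_1\to\infty}\E\,\bar d\bigl(P_{[0,n)}(\om,c),P_{[0,n)}(\om',c')\bigr)\le\frac4{k_0}+\frac1{k_0^2}+\frac{4r/u_0+2}{s}.
\]
The right side tends to $0$ as $k_0\to\infty$.
\end{proof}

\section{The non-Bernoulli case}\label{sec4}

We now assume that $0<\nu_*(\{0\})<1$. In particular, Lemma~\ref{l2}(c) applies.

The following is the $\bar f$ version of the known extremality of very weak Bernoulli processes (see \cite{OW,Th}). Here $H$ denotes Shannon entropy.

\begin{extremality}
Suppose that $T$ is loosely Bernoulli. Let $P$ be a finite partition, and let $G_n$ be finite valued functions on $X$ with $H(G_n)=o(n)$. Then for each $n$ there is a coupling $(\xi,\xi')$ of $m$ with itself such that $G_n(\xi)$ and $G_n(\xi')$ are independent, and
\[
\E\,\bar f\bigl(P_{[0,n)}(\xi),P_{[0,n)}(\xi')\bigr)\longrightarrow0\qquad(n\to\infty).
\]
\end{extremality}

\begin{proof}
Given $\e>0$, choose $b$ with $\beta_f(P_{[0,b)}|P_{(-\infty,0)})<\e$. Cut $W:=P_{[0,n)}$ into blocks $W_1,\dots,W_l$ of length $b$ and a remainder, where $l=\lfloor n/b\rfloor$. By stationarity and convexity, $\beta_f(W_i|W_{<i})<\e$. The chain rule for mutual information gives
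\[
\sum_{i=1}^lI(W_i;G_n|W_{<i})\le H(G_n)=o(l).
\]
By Pinsker's inequality, $\frac1l\sum_i\beta_f(W_i|G_n,W_{<i})\le\e+o(1)$.

Successively couple $W_i$, given $(G_n,W_{<i})$, optimally to a word $V_i$ with conditional distribution $\law W_1$. The $V_i$ are then i.i.d.\ and independent of $G_n$. Concatenate them and pad the result to a word $V$ of length $n$. Since matchings can be concatenated,
\[
\E\,\bar f\bigl(\law(W|G_n),\law V\bigr)\le\e+o(1).
\]
So for two independent values of $G_n$, the corresponding conditional distributions of $W$ have expected $\bar f$-distance at most $2\e+o(1)$. As $\e$ is arbitrary, this expected distance tends to $0$. Couple the two conditional distributions optimally, and draw $\xi$ and $\xi'$ from $m$ conditioned on the resulting values of $(G_n,W)$.
\end{proof}

\subsection*{The scenery}

Call a line \emph{standing} if $u=0$. For $\xi$ with normal form $(\om,c)$ and for $x\in\R$, let $\zeta(x)=\zeta_\xi(x)$ be $1$ if $\om$ has a standing line with $q\in[x,x+1)$, and $0$ otherwise. Then
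\[
\zeta_{T^t\xi}(x)=\zeta_\xi(S_t(\xi)+x).
\]
Under $\PP$, the colors $\zeta(x)$ of disjoint unit intervals are independent, and each color has probability at most some $\alpha<1$.

Let $G_n$ list the colors $\zeta(x)$ for all $(t,x)\in\Lambda$ with $0\le t<n$ and $|x|\le2n^{2/3}$. For large $n$, the endpoints of the unit intervals involved cut $[-2n^{2/3},2n^{2/3}+1]$ into at most $n^2$ pieces. The value of $G_n$ is determined by the number of standing lines in this interval and the piece containing each. By \eqref{kac}, that number has mean $O(n^{2/3})$ under $m$. Thus
\[
H(G_n)=O(n^{2/3}\log n)=o(n).
\]

\begin{proof}[Proof of Theorem \ref{t3} \textup{(non-Bernoulli theorem)}]
Suppose that $T$ is loosely Bernoulli. Fix a large integer $L$, and let $P$ be the partition according to $(\zeta(0),\dots,\zeta(L-1))$. Let $(\xi,\xi')$ be given by the extremality lemma. Primes refer to $\xi'$.

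Choose an optimal $\bar f$-matching of the two names. It is a strictly increasing map $\pi$ from a set $A$ of integers in $[0,n)$ into $[0,n)$, with $\E\,\#A=n-o(n)$ and
\begin{equation}\label{match}
\zeta(S_t+j)=\zeta'(S'_{\pi(t)}+j)\qquad(t\in A,\ 0\le j<L).
\end{equation}
Extend $\pi$ to a nondecreasing map of $[0,n)\cap\Z$ into itself, and put
\[
Z_t:=\bigl(t,S_t,\pi(t),S'_{\pi(t)}\bigr)\in\Lambda^2\subset\R^4.
\]
By Lemma~\ref{l2}(a) and the monotonicity of $\pi$,
\begin{equation}\label{var}
\E\sum_{t=0}^{n-2}|Z_{t+1}-Z_t|\le Cn.
\end{equation}

Let $d:=\lfloor\sqrt{\log n}\rfloor$, $k:=2^d$ and
\[
\Gamma:=\Bigl\{L^3\sum_{j=0}^{d-1}\epsilon_j16^j:\ \epsilon_j\in\{0,1\}\Bigr\}.
\]
Then $\#\Gamma=k$, $k/\log n\to\infty$ and $\max\Gamma=o(n)$. Choose $\tau$, independently of $(\xi,\xi')$, uniformly among the integers with $\tau+\Gamma\subset[0,n)$. For large $n$ there are at least $n/2$ of these.

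\medskip\noindent\emph{Step 1: Most sampled times are matched and see separate scenery.}
Call $t\in\tau+\Gamma$ \emph{good} if $t\in A$ and $|S_t-S_{t'}|\ge L$ for all other $t'\in\tau+\Gamma$.

Fix $s\in\Gamma$. There are $2^j$ elements of $\Gamma$ whose highest digit differing from that of $s$ is in place $j$. Their distance from $s$ is at least $L^316^j/2$. By stationarity and Lemma~\ref{l2}(c),
\[
\Pr(\tau+s\text{ is not good})\le\frac{2\,\E(n-\#A)}n+\sum_{j\ge0}2^j\frac{CL}{L^{3/2}4^j}\le o(1)+CL^{-1/2}.
\]
For large $L$ and $n$ this is at most $1/8$. So with probability at least $3/4$ there are at least $k/2$ good times.

\medskip\noindent\emph{Step 2: The sample is cheap to describe.}
Define the \emph{cost} of a finite sequence $(z_i)$ in $\Lambda^2$ to be $\sum_i\log(2+|z_{i+1}-z_i|)$. Passing to a subsequence does not increase the cost, since $2+a+b\le(2+a)(2+b)$ for $a,b\ge0$.

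Averaging over $\tau$ and using \eqref{var}, we have $\E|Z_{\tau+s'}-Z_{\tau+s}|\le C(s'-s)$ for $s<s'$ in $\Gamma$. Among the pairs of consecutive elements of $\Gamma$, exactly $2^{d-1-j}$ have their highest differing digit in place $j$, and their gaps are at most $L^316^j$. By Jensen's inequality, the expected cost of $(Z_t)_{t\in\tau+\Gamma}$ is at most
\[
\sum_{j=0}^{d-1}2^{d-1-j}\log(2+CL^316^j)\le C_1k\log L.
\]
So with probability at least $3/4$ the cost is at most $4C_1k\log L$.

\medskip\noindent\emph{Step 3: Counting.}
Let $\mathcal S_n$ be the set of sequences $(t_i,x_i,t_i',x_i')_{1\le i\le k/2}$ in $\Lambda^2$ such that:
\begin{itemize}
\item $0\le t_i,t_i'<n$ and $|x_i|,|x_i'|\le n^{2/3}$;
\item the points $x_i$ are at mutual distance at least $L$;
\item the cost is at most $4C_1k\log L$.
\end{itemize}
Let $B_n$ be the event that some sequence in $\mathcal S_n$ satisfies
\begin{equation}\label{agree}
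\zeta(x_i+j)=\zeta'(x_i'+j)\qquad(1\le i\le k/2,\ 0\le j<L).
\end{equation}
By Lemma~\ref{l2}(b), with probability tending to $1$ we have $|S_t|,|S_t'|\le n^{2/3}$ for all $0\le t<n$. Taking the $Z_t$ at the first $k/2$ good times, and using \eqref{match} and Steps 1 and 2, we obtain
\[
\Pr(B_n)\ge\tfrac12-o(1).
\]
For large $n$, the event $B_n$ depends only on $G_n(\xi)$ and $G_n(\xi')$, which are independent. Hence
\[
(m\times m)(B_n)\ge\tfrac12-o(1). \tag{$\clubsuit$}
\]

On the other hand, $C_2:=1+\sum_{z\in\Lambda^2}(2+|z|)^{-5}$ is finite. A sequence is determined by its first term and its increments $e_i$. For a sequence in $\mathcal S_n$ and large $n$, there are at most $n^4$ possible first terms, and $\prod_i(2+|e_i|)^{-5}\ge L^{-20C_1k}$. Therefore
\[
\#\mathcal S_n\le n^4L^{20C_1k}C_2^{\,k}.
\]
For a fixed sequence in $\mathcal S_n$, the $Lk/2$ intervals $[x_i+j,x_i+j+1)$ are disjoint. So \eqref{agree} has probability at most $\alpha^{Lk/2}$ under $\PP\times\PP$, and
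\[
(\PP\times\PP)(B_n)\le n^4\bigl(C_2L^{20C_1}\alpha^{L/2}\bigr)^k.
\]
If $L$ was chosen large enough, the bracket is less than $1$. Since $k/\log n\to\infty$, the right side then tends to $0$. By \eqref{kac}, the distribution of $(\om,\om')$ under $m\times m$ is absolutely continuous with respect to $\PP\times\PP$. Thus $(m\times m)(B_n)\to0$, contradicting ($\clubsuit$).
\end{proof}

\section*{Concluding remarks and questions}

Every countable subset of $\R$ occurs in Corollary~\ref{c5} as the set of non-Bernoulli directions. Indeed, let $V$ be a nonconstant integrable random variable with exactly this set of atoms. If $\nu$ is the distribution of $(1-\rho)V+\rho\,\E V$, then $v^{\rm eff}$ is distributed as $V$.

We do not know whether the flows of Theorem~\ref{t3} are all isomorphic. Scenery entropy distinguishes random walks in random sceneries, relative to the walk in \cite{Aa} and absolutely in \cite{Au}. Here, however, the scenery is a Poisson process, whose entropy is always infinite.

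Our proofs rely on the reduction to free motion, and so say nothing about rods of unequal masses.

\end{document}
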